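\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tX}{\widetilde{X}}

\title{A sharp threshold for the spectral gap of\\ distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $\alpha>1/\sqrt2$ only finitely many distance-regular graphs have second largest eigenvalue at least $\alpha$ times the degree, apart from the cycles, the Hamming, Doob, Johnson, Odd and doubled Odd graphs, the halved cubes, and three families of folded graphs. The constant $1/\sqrt2$ is best possible.

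Kivva showed that a dominant distance forces a spectral gap, with constants that depend on the diameter. Our theorem makes both constants absolute, with the Hamming and Johnson graphs as the only exceptions.
\end{abstract}

\section{Introduction}

In this paper we determine, up to finitely many graphs, which distance-regular graphs have a small spectral gap.

\subsection{Main results: The second largest eigenvalue}

Let $X$ be a distance-regular graph of degree $k$ and diameter $d$, with distinct eigenvalues $k=\theta_0>\theta_1>\dots>\theta_d$. It is a \emph{spectral $\eta$-expander} if $|\theta_i|\le(1-\eta)k$ for all $i\ge1$. A distance is \emph{$(1-\epsilon)$-dominant} if it is attained by at least a $(1-\epsilon)$-fraction of the pairs of distinct vertices. Our starting point is the following theorem.

\begin{theorem}[Kivva \cite{kivva-gap}]\label{thm:kivva}
There are positive functions $\epsilon(d)$ and $\eta(d)$ such that every distance-regular graph of diameter $d\ge2$ with a $(1-\epsilon(d))$-dominant distance is a spectral $\eta(d)$-expander.
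\end{theorem}

Kivva's proof gives $\eta(d)=\frac14d^{-(1+\log_2d)}$. Pyber and Skresanov \cite{PS} later showed that $\theta_1\le(1-\frac1{8d^2})k$, with no assumption of dominance. We show that outside of ten explicit families the diameter plays no role, and we find the optimal constant.

\begin{definition}
Let $\F$ consist of the cycles, the Hamming graphs, the Doob graphs, the Johnson graphs, the halved cubes, the folded cubes, the folded Johnson graphs, the folded halved cubes, the Odd graphs and the doubled Odd graphs (see \cite[Ch.~9]{BCN}).
\end{definition}

In each of these families $\theta_1/k\to1$ as $d\to\infty$.

\begin{theorem}\label{thm:main}
For every $\alpha>1/\sqrt2$ there are only finitely many distance-regular graphs outside $\F$ with $\theta_1\ge\alpha k$.
\end{theorem}

\begin{remark}
The statement is false for every $\alpha<1/\sqrt2$. Indeed, the doubled Grassmann graph on the $t$- and $(t+1)$-dimensional subspaces of $\mathbb F_2^{2t+1}$ has $k=2^{t+1}-1$ and $\theta_1=\sqrt2\,(2^t-1)$. Thus $1/\sqrt2$ is the largest limit point of $\theta_1/k$ outside $\F$. We do not decide the case $\alpha=1/\sqrt2$. Our proof uses compactness and gives no explicit bound on the number of exceptions.
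\end{remark}

\subsection{Main results: Spectral expansion}

Theorem~\ref{thm:main} also bounds the smallest eigenvalue.

\begin{theorem}\label{thm:expansion}\
\begin{enumerate}
\item All but finitely many non-bipartite distance-regular graphs outside $\F$ are spectral $\frac17$-expanders.
\item There is an absolute constant $\epsilon>0$ with the following property. A distance-regular graph of diameter $d\ge2$ with a $(1-\epsilon)$-dominant distance is a spectral $\frac17$-expander, or else it is a Hamming or Johnson graph and a spectral $\frac1d$-expander.
\end{enumerate}
\end{theorem}

So Theorem~\ref{thm:kivva} holds with an absolute $\epsilon$ and with $\eta(d)=\min(1/7,1/d)$. For $d\ge7$ this value is optimal, as the Hamming graphs $H(d,s)$ with $s\to\infty$ show.

\subsection{Graphs with a large second eigenvalue}

The graphs with $d\geq 3$, $\mu\ge2$ and $\theta_1=b_1-1$ are classified in \cite[Theorem 4.4.11]{BCN}. Kivva \cite{kivva-JH} relaxed the equality to $\theta_1\ge(1-\varepsilon)b_1$ for geometric graphs, under further assumptions, and obtained characterizations of the Johnson and Hamming graphs. Following him, we combine Terwilliger's bound on local eigenvalues with a theorem of Hoffman when $\lambda$ is large. This gives no information when $\mu=1$ or $\lambda=0$, and much of our work concerns such graphs. At the other end of the spectrum, Koolen and Qiao \cite{KQ} proved a finiteness theorem for each fixed diameter.

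\subsection{The main tools}

We regard the edges of $X$ as vectors in the eigenspace of $\theta_1$. Two edges are \emph{linked} if their far ends are closer than they would be in a tree. We use three tools.

The first is Bessel's inequality, applied to differences of neighbors as in Terwilliger's tree bound \cite{ter-tree}. It limits the number of links.

The second is a limit form of the Krein conditions. For bounded $\lambda$ it says that suitable counts of links form a moment sequence. Such a sequence is bounded or grows exponentially.

The third tool excludes exponential growth. We take weak limits of edge vectors, which play the role of Hoffman's large cliques \cite{Hoffman}. (Weak limits of vectors with few inner products are studied in general by Chevalier and Hrushovski \cite{CH}.) Limits at adjacent vertices make an angle smaller than $45^\circ$, so one limit cannot split into two orthogonal ones. This explains the constant $1/\sqrt2$.

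\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the notation, the results we quote, and the first tool. Sections~\ref{sec:bounded}, \ref{sec:mu1} and~\ref{sec:large} treat the cases of bounded $\lambda$, of $\mu=1$, and of unbounded $\lambda$ with $\mu\ge2$. Together they show that $X$ is an Odd or doubled Odd graph, or is covered by a Hamming graph, a Doob graph, a Johnson graph or a halved cube. We analyze these covers in Section~\ref{sec:covers} and deduce the main results in Section~\ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Distance-regular graphs and their representations}

We use the standard notation of \cite{BCN,DKT}. The intersection numbers of $X$ are $a_i,b_i,c_i$, and $\lambda=a_1$, $\mu=c_2$. The set of vertices at distance $i$ from $v$ is $N_i(v)$, and $X(v)$ is the graph induced on $N(v)=N_1(v)$. If $\dist(v,w)=2$, then $M(v,w)$ is the graph induced on $N(v)\cap N(w)$. A \emph{quadrangle} is an induced 4-cycle. We write $J$ for an all-ones matrix and $\succeq$ for the positive semidefinite order.

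Let $\theta=(1-\gamma)k<k$ be an eigenvalue with standard sequence $(u_i)$. There are unit vectors $\bar v$ with $\langle\bar v,\bar w\rangle=u_{\dist(v,w)}$. Put
\[
q_i=(1-u_i)/\gamma,\qquad \Delta_i=q_{i+1}-q_i,\qquad \hat v=\bar v/\sqrt\gamma .
\]
Then $\|\hat v-\hat w\|^2=2q_{\dist(v,w)}$, so $q_i\le i^2$. With undefined terms omitted, the recurrence for $(u_i)$ reads
\begin{equation}\label{eq:rec}
b_i\Delta_i=c_i\Delta_{i-1}+ku_i\qquad(0\le i\le d).
\end{equation}
Unless stated otherwise, $\theta=\theta_1$. Then $(u_i)$ is decreasing \cite[Sec.~4.1]{BCN}, so
\begin{equation}\label{eq:lower}
u_i>0\quad\text{implies}\quad i<d\ \text{ and }\ \Delta_i\ge ku_i/b_i\ge u_i.
\end{equation}
In particular $u_2\le u_1^2$ if $\theta_1>0$. Note that $\Delta_1=(\theta_1+1)/b_1$. The alternating sum of the vectors $\hat v$ over a quadrangle has squared norm $4(1-\Delta_1)$, so $\Delta_1\le1$ if $X$ has a quadrangle.

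\subsection{Known results}

\begin{theorem}[Terwilliger; Hoffman; Cameron, Goethals, Seidel, Shult]\label{thm:local}
Let $\alpha>1/\sqrt2$. Suppose that $\theta_1\ge\alpha k$ and $\lambda$ is large in terms of $\alpha$. Then every component of every $X(v)$ is a complete multipartite graph $K_{t\times2}$, or the line graph of a regular or bipartite semiregular graph.
\end{theorem}

Indeed, the smallest eigenvalue of $X(v)$ is at least $-1-b_1/(\theta_1+1)\ge-1-1/\alpha>-1-\sqrt2$ by \cite[Theorem 4.4.3]{BCN}. By Hoffman's theorem \cite{Hoffman} it is at least $-2$, and \cite[Theorem 3.12.2]{BCN} applies.

A \emph{covering} is a graph homomorphism that is bijective on every neighborhood.

\begin{theorem}\label{thm:char}
Let $X$ be a distance-regular graph with $d\ge3$ and $k>27$.
\begin{enumerate}
\item If $\mu\ge2$ and $\theta_1=b_1-1$, then $X$ is a Hamming graph, a Doob graph, a Johnson graph or a halved cube \cite[Theorem 4.4.11]{BCN}.
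\item If $\mu=4$ and every $X(v)$ is the line graph of $K_{s,t}$, then $X$ is a Johnson graph or is doubly covered by one \cite[Theorem 9.1.3]{BCN}.
\item If every $X(v)$ is the line graph of $K_t$, then $X$ is covered by the halved $t$-cube (\cite[Sec.~4.3]{BCN}, see also \cite{BDFP}).
\item If $c_2=2$, $c_3=3$ and $a_2=2\lambda$, then $X$ is covered by a Hamming or Doob graph with the same $\lambda$ (Rif\`a and Huguet \cite{RH}, Nomura \cite{Nomura}, Koolen \cite{Koolen-Doob}).
\item If $d\ge5$, $c_2=1$, $c_3=c_4=2$ and $a_1=\dots=a_4=0$, then $X$ is an Odd graph or a doubled Odd graph (Koolen \cite{Koolen-sub}; for bipartite graphs see also \cite{RS,Cuypers}).
\end{enumerate}
\end{theorem}

\begin{theorem}[see {\cite[Sec.~7.1]{DKT}}]\label{thm:geodetic}
Let $X$ be a distance-regular graph with $k\ge3$, $d\ge7$ and $c_7=1$.
\begin{enumerate}
\item It is impossible that $b_1=b_2>b_3$ (Hiraki \cite[Theorem 2]{Hiraki}).
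\item It is impossible that $b_1>b_2$ and $\lambda\le1$ (Chen, Hiraki, Koolen \cite{CHK}).
\end{enumerate}
\end{theorem}

\subsection{Critical sequences and links}

Fix $\alpha>1/\sqrt2$. A \emph{critical sequence} is an infinite sequence of distance-regular graphs with $\theta_1\ge\alpha k$ and $k\to\infty$. Until Section~\ref{sec:final}, $X$ runs through a critical sequence. Asymptotic notation refers to this sequence, statements are meant for all sufficiently late terms, and we pass to subsequences freely. In particular, we assume that $u_1$ and $\lambda/k$ converge, and that $\lambda$ is constant or tends to infinity. Note that $\gamma<0.3$.

By a diagonal argument, we may assume that each finite metric space embeds isometrically in finitely many terms or in all but finitely many. In the latter case we call it a \emph{pattern}. So every vertex set of bounded size and bounded diameter is a pattern. A real sequence $(g_i)_{i\ge0}$ is \emph{admissible} if the matrix $(g_{\dist(v,w)})$ is positive semidefinite on every pattern.

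\begin{definition}
An \emph{arc at $v$} is an ordered pair $e=vv'$ of adjacent vertices, and $v'$ is its \emph{head}. It is \emph{outward for $w$} if $\dist(v',w)=\dist(v,w)+1$. Let $\dist(v,w)=i$, let $e=vv'$ be outward for $w$, and let $f=ww'$ be outward for $v$. We call $e$ and $f$ \emph{parallel}, \emph{half-parallel} or \emph{unlinked} if $\dist(v',w')$ equals $i$, $i+1$ or $i+2$, respectively. In the first two cases they are \emph{linked}. The number $i$ is the \emph{level} of the pair.
\end{definition}

Of the $b_i$ arcs at $w$ that are outward for $v$, exactly $n_i:=b_i-b_{i+1}$ are linked with $e$. We denote the set of their heads by $L(e,w)$.

\begin{lemma}\label{lem:bessel}
Let $e$ be an arc. For $1\le a\le t$ let the arc $y_ay_a^-$ be linked with $e$ and the arc $y_ay_a^+$ be unlinked with $e$, both at level $i$. Suppose that for all $a\ne b$ the four distances $\dist(y_a^\pm,y_b^\pm)$ coincide. Then $t\le16/\Delta_{i+1}^2$.
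\end{lemma}
\begin{proof}
Let $e=vv'$. The vectors $\hat y_a^+-\hat y_a^-$ are pairwise orthogonal and have squared norm at most $8$. Each has inner product at least $\Delta_{i+1}$ with $\hat v-\hat v'$, whose squared norm is $2$. Apply Bessel's inequality.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $1<A\le3$ be a constant. Let the index $j$, which may depend on $X$, satisfy $c_j=o(k)$ and $\liminf Ab_j/k>1$. Then $0<\Delta_i\le Au_i$ and $u_{i+1}\ge(1-A\gamma)^{i+1}$ for all $i\le j$. This holds for any eigenvalue with $0<\gamma<0.3$.
\end{lemma}
\begin{proof}
We have $\Delta_0=u_0=1$. If $0<\Delta_{i-1}\le Au_{i-1}$, then $u_i\ge(1-A\gamma)u_{i-1}\ge u_{i-1}/10$. Hence Eq.~\eqref{eq:rec} gives $0<b_i\Delta_i\le(30c_j+k)u_i\le Ab_iu_i$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Suppose that $\lambda=o(k)$. At every fixed level $i$ the sets $L(e,w)$ have bounded independence number, and $k-b_i=O(\lambda+1)$. Moreover, $(x^i)$ is admissible for some constant $x\in(1/\sqrt2,1)$.
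\end{lemma}
\begin{proof}
Let $u=\lim u_1$. Assume inductively that $k-b_i=O(\lambda+1)$ and $u_i\to u^i$. By Eq.~\eqref{eq:rec}, $\Delta_i\to u^i$ and $u_{i+1}\to u^{i+1}$. By Eq.~\eqref{eq:lower}, $\Delta_{i+1}=\Omega(1)$ and $b_{i+1}=\Omega(k)$. So an independent set of any fixed size $t$ in $L(e,w)$ extends greedily to an independent set that also contains $t$ heads of unlinked arcs. Lemma~\ref{lem:bessel} bounds $t$. Hence $n_i=O(\lambda+1)$, which completes the induction.

If $u<1$, take $x=u$. If $u=1$, then $q_i\to i$, so every pattern has negative type. By Schoenberg's theorem $(x^i)$ is then admissible for every $0<x<1$.
\end{proof}

\section{Graphs with bounded $\lambda$}\label{sec:bounded}

In this section $\lambda$ is constant. By Lemma~\ref{lem:kernel} we may assume that $a_i$ and $c_i$ are eventually constant for each $i$, and we use the same letters for the eventual values. Put
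\[
p_i=c_{i+1}-c_i,\qquad p'_i=a_{i+1}-a_i,\qquad\text{so that}\quad n_i=p_i+p_i'.
\]
Let $\dist(v,w)=i$ and let $vv'$ be outward for $w$. Exactly $p_i$ neighbors $w'$ of $w$ satisfy $\dist(v',w')=i\le\dist(v,w')$. Equality $\dist(v,w')=i$ occurs for at most $a_i^2$ choices of $v'$. So every arc at $v$ is parallel to at most $p_i$ arcs at $w$. All but $O(1)$ arcs at $v$ are parallel to exactly $p_i$ and half-parallel to exactly $p'_i$ arcs at $w$.

We shall often use that a random arc is outward, with probability $1-o(1)$, for any bounded set of nearby vertices. In particular, every finite tree is a pattern.

Suppose that $0<|\rho|<1$ and that $(\rho^i)$ is admissible. Represent a pattern by vectors $\mathbf v$ with Gram matrix $(\rho^{\dist(v,w)})$. For an arc $e=vv'$ put $\tau_e=(\mathbf v'-\rho\mathbf v)/\sqrt{1-\rho^2}$. Let $\omega(\rho)=\rho/(1+\rho)$. For a pair of arcs at level $i$,
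\begin{equation}\label{eq:tau}
\langle\tau_e,\tau_f\rangle=\rho^i,\quad\rho^i\omega(\rho),\quad\text{or}\quad0,
\end{equation}
according as they are parallel, half-parallel or unlinked.

\subsection{Positivity}

\begin{lemma}\label{lem:positivity}\
\begin{enumerate}
\item If $(g_i)$ is admissible, then the Hankel matrix $(g_{i+j})_{i,j\ge0}$ is positive semidefinite.
\item Let $0<|\rho|<1$ and let $r\ge2$ be an integer. If $(\rho^i)$ is admissible, then so is the sequence $g_i=\rho^{ri}\bigl(p_i+\omega(\rho)^rp'_i\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part take a tree that consists of $t$ long paths from a common center. Average the vectors at each distance from the center, and let $t\to\infty$.

For the second part embed a pattern $S$ in $X$. All but $O(1)$ arcs at vertices of $S$ are outward for all of $S$. Let $G$ be the matrix on these arcs with entries \eqref{eq:tau}, and let $G'$ be its entrywise $(r-1)$-st power. Both matrices have $O(1)$ non-zero entries in each row, and their principal submatrices of bounded size are positive semidefinite.

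For a fixed polynomial $\phi$ the columns of $\phi(G)$ have bounded support, so $\tr(G\phi(G)^2)\ge0$. Since $\|G\|=O(1)$, we may let $\phi(t)^2$ approximate $\max(-t,0)$ uniformly on the spectrum. Hence the squares of the negative eigenvalues of $G$ sum to $o(k)$. The same holds for $G'$. So both matrices are within Frobenius distance $o(\sqrt k)$ of positive semidefinite matrices.

Given reals $z_v$ for $v\in S$, let $Z$ be the diagonal matrix with entry $z_v$ on the arcs at $v$. Then
\[
k\sum_{v,w\in S}z_vz_wg_{\dist(v,w)}+O(1)=\tr(ZGZG')\ge-o(k).\qedhere
\]
\end{proof}

\subsection{Polynomial growth of the number of links}

From now on $\rho=x$ is given by Lemma~\ref{lem:kernel}, and $\omega=\omega(x)$. Note that $\sqrt2-1<\omega<1/2$.

\begin{lemma}\label{lem:tripod}
Fix $j,l\ge1$. From a random vertex $o$ run independent random walks of lengths $j,l,l$, ending at $v,w,w'$. Consider the triples of arcs $e,g,g'$ at $v,w,w'$ such that $e$ is parallel to both $g$ and $g'$, while $g$ and $g'$ are half-parallel. Their expected number is $o(k)$.
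\end{lemma}
\begin{proof}
There are always $O(k)$ such triples, and the walks form an isometric tree with probability $1-o(1)$. If the lemma fails, we can therefore fix $o$, a vertex $w\in N_l(o)$ and an arc $g$ at $w$ that lies in such a triple with probability $\Omega(1)$.

Take $\nu$ independent copies of $v$ and of $w'$, where $\nu$ is a large constant. With probability $1-o(1)$ all the walks form an isometric tree, and the $O(\nu)$ arcs at these copies that are linked with $g$ are outward for all its leaves. With probability $\Omega(1)$ these arcs contain $\Omega(\nu^2)$ pairs $(e,g')$ as in the statement. By the K\H{o}v\'ari--S\'os--Tur\'an theorem, for any fixed $t$ we find $t$ such arcs $e$ and $t$ such arcs $g'$ with every $e$ parallel to every $g'$.

Let $A$ be the mean of the vectors $x^{-j}\tau_e$ and $B$ the mean of the vectors $x^{-l}\tau_{g'}$. By Eq.~\eqref{eq:tau}, both have squared norm at most $1+O(1/t)$, and $\langle A,B\rangle=1$. So $\|A-B\|^2=O(1/t)$. But $\langle A-B,\tau_g\rangle=x^l(1-\omega)$, a contradiction for large $t$.
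\end{proof}

\begin{lemma}\label{lem:chain}
For every $i\ge1$ there are positive semidefinite $n_i\times n_i$ matrices $G_0,\dots,G_i$ with entries in $\{0,\omega,1\}$, and a set $P$ of $p_i$ indices, with the following properties.
\begin{enumerate}
\item $G_{j+1}\succeq x^2G_j$ for $j<i$.
\item $G_0$ is the Gram matrix of vectors that have inner product at least $\omega$ with a common unit vector, and $G_0|_P=J$.
\item The row sums of $G_i$ are at most $1+\lambda$.
\item For $j<i$ no entry of $G_j|_P$ equals $\omega$.
\item Every row of $G_j$ has at most $p_{2(i-j)}$ entries equal to $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Grow a tree of depth $i$ from a random root by giving each node $\nu$ random neighbors as children. Let $e$ be a random arc at the root. With probability $1-o(1)$ the following holds. The tree is isometric. At each leaf $w$ the arc $e$ is linked with $n_i$ arcs $f_w^a$, and these are outward for all leaves. They can be numbered so that $f_w^a$ is parallel to $e$ exactly for $a\in P$. Finally, by Lemma~\ref{lem:tripod}, if the paths from the root to distinct leaves $w,w'$ share an edge, then $f_w^a$ and $f_{w'}^b$ are not half-parallel for $a,b\in P$.

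Let $\nu\to\infty$. The inner products take finitely many values. So by compactness we obtain unit vectors $\tau_e$ and $\beta_w^a$ in a Hilbert space, where $w$ runs through the leaves of the infinitely branching tree of depth $i$, with the inner products that Eq.~\eqref{eq:tau} prescribes for such a configuration. Fix a non-principal ultrafilter on $\mathbb N$. For an inner node $v$ with children $v_1,v_2,\dots$ define $\beta_v^a$ as $x^{-1}$ times the weak limit of $\beta_{v_n}^a$ along the ultrafilter. Let $G_v$ be the Gram matrix of the vectors $\beta_v^a$.

Suppose $v$ has depth $j<i$. Then $G_v$ is an iterated limit of the matrices
\[
\bigl(x^{-2(i-j)}\langle\beta_w^a,\beta_{w'}^b\rangle\bigr)_{a,b},
\]
where $w,w'$ are leaves below different children of $v$. There are finitely many such matrices, so $G_v$ is one of them. For the same reason $G_{v_n}$ equals a fixed matrix $G'$ for almost all $n$. Weak limits do not increase norms, so $G'\succeq x^2G_v$.

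Starting at the root and always moving to such a child, we obtain $G_0,\dots,G_i$. At the root, $\langle\beta^a_v,\tau_e\rangle$ equals $1$ for $a\in P$ and $\omega$ otherwise. In the first case $\beta_v^a=\tau_e$, since $\|\beta^a_v\|\le 1$. At a leaf, two distinct arcs have non-zero inner product only if their heads are adjacent. All five properties follow.
\end{proof}

\begin{lemma}\label{lem:growth}
We have $p_i\le2\lambda+2$ for all $i$, and $n_i=O(i^5)$ as $i\to\infty$.
\end{lemma}
\begin{proof}
Since $x^2>1/2$, the only $0/1$ matrix $G$ with $G\succeq x^2J$ is $J$. So properties 1, 2 and 4 give $G_j|_P=J$ for all $j<i$. Then $G_i|_P\succeq x^2J$, and $p_i\le p:=2\lambda+2$ by property 3.

Fix $\varepsilon>0$ with $x^2(1-\varepsilon)>1/2$. Call a set $S$ of indices \emph{tight at $j$} if $\phi^TG_j\phi\ge(1-\varepsilon)\omega$ for every probability vector $\phi$ supported on $S$. Call it a \emph{clique of $G_j$} if $G_j|_S$ has no zero entry. Cliques are tight. We claim that if $S$ is tight at $j$, then deleting at most $C$ indices makes it tight at $j+1$, where $C$ depends only on $x$, $\varepsilon$ and $\lambda$.

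Write $G_{j+1}$ as the Gram matrix of vectors $\beta^a$. By property 1, every convex combination $\zeta$ of the vectors $\beta^a$ with $a\in S$ satisfies
\begin{equation}\label{eq:convex}
\|\zeta\|^2\ge x^2(1-\varepsilon)\omega>\omega/2>1/5.
\end{equation}
So no five of these vectors are pairwise orthogonal. Let $t$ be a large constant. By Ramsey's theorem there is $C$ such that any $C$ indices in $S$ contain a clique of $G_{j+1}$ of size $t$. If $|S|<C$, delete all of $S$. Otherwise take such a clique $K$, with mean vector $\zeta_K$. On $K$ the matrix $G_{j+1}-\omega J$ is non-negative and, by property 5, has row sums at most $p$. Thus $\|\zeta_K\|^2\le\omega+p/t$.

Suppose $\beta^a$ is orthogonal to $r$ vectors of $K$ and not orthogonal to $r$ others. The difference of the two sums has squared norm at most $2pr$, and its inner product with $\beta^a$ is at least $r\omega$. Hence $r\le2p/\omega^2$. So for every $a$ either $\langle\beta^a,\zeta_K\rangle\ge\omega-O(1/t)$ or $\langle\beta^a,\zeta_K\rangle=O(1/t)$. The indices of the first kind form a tight set, by the Cauchy--Schwarz inequality. If $S$ had $C$ indices of the second kind, they would contain a clique $K'$ of size $t$. Then $\|(\zeta_K+\zeta_{K'})/2\|^2\le\omega/2+O(1/t)$, contrary to Eq.~\eqref{eq:convex}. This proves the claim.

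Since $6\omega^2>1$, property 2 shows that no six vectors of $G_0$ are pairwise orthogonal. So $G_0$ has a clique of size $\Omega(n_i^{1/5})$. By property 3, a set that is tight at $i$ has bounded size. The claim now gives $n_i^{1/5}=O(i)$.
\end{proof}

\subsection{The three possible limits}

\begin{proposition}\label{prop:bounded}
If $\lambda$ is constant, then one of the following holds.
\begin{enumerate}
\item $c_i=1$ for every fixed $i\geq 1$.
\item $c_i=i$ and $a_i=i\lambda$ for every fixed $i$.
\item $c_i=\lceil i/2\rceil$ and $a_i=0$ for every fixed $i$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $r\ge2$ put $m_i=p_i+\omega^rp'_i$, so that $m_0=1+\omega^r\lambda$. By Lemma~\ref{lem:positivity} the matrix $(m_{i+j})$ is positive semidefinite. So $(m_{2i})$ is log-convex. By Lemma~\ref{lem:growth} it grows at most polynomially, hence it is non-increasing. In particular $m_4\le m_2\le m_0$ and $m_1\le m_0$. Letting $r\to\infty$, we see that $(p_{i+j})$ is positive semidefinite and $p_1,p_2\le1$.

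If $p_2=0$, then the row $(p_1,p_2,\dots)$ of this matrix vanishes, and statement 1 holds. So let $p_2=1$.

Note that $p_i=1$ implies $p'_i\ge\lambda$. Indeed, if a random arc is parallel to $ww'$, then with probability $1-o(1)$ it is linked with $ww''$ for all $\lambda$ common neighbors $w''$ of $w$ and $w'$. Therefore $m_2=m_0$, and $m_0-2m_2+m_4\le0$. So rows $0$ and $2$ of the Hankel matrix coincide, for every $r$. That is, $p_{i+2}=p_i$ and $p'_{i+2}=p'_i$ for all $i\ge0$.

If $p_1=1$, then $m_1\le m_0$ gives $p'_1=\lambda$, and statement 2 holds.

Let $p_1=0$. Then $m_i=A+B(-1)^i$, where $2B=1-\omega^r(p_1'-\lambda)\ge0$. We can choose $r$ with $B>0$ and $t:=x^r>1/2$. Indeed, $r=2$ works unless $\omega^{-2}\in(4,6)$ is the integer $p_1'-\lambda$. In that case $x=1/(\sqrt5-1)>0.8$, and $r=3$ works.

The sequence $g_i=t^im_i$ is admissible. Given a pattern, attach many random neighbors to each vertex. From the vector of each vertex subtract $t^{-1}$ times the mean of the vectors of its new neighbors. In the limit the inner products become
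\[
g_i-2g_{i+1}/t+g_{i+2}/t^2=4B(-t)^i.
\]
So $((-t)^i)$ is admissible. On a triangle this would give $1-2t\ge0$, hence $\lambda=0$. Now apply Lemma~\ref{lem:positivity} with $\rho=-t$ and exponent $2$. The leading $2\times2$ Hankel minor gives $\omega(-t)^2p_1'\le1$. Since $|\omega(-t)|=t/(1-t)>1$, we get $p_1'=0$, and statement 3 holds.
\end{proof}

\section{Graphs with $\mu=1$}\label{sec:mu1}

In this section $\mu=1$. Every edge lies in a unique maximal clique, called a \emph{line}, and every 4-cycle lies in a line. Lines have $s+1$ vertices, where $s=\lambda+1$. Each vertex is on $m=k/s\ge2$ lines, so $b_1\ge k/2$.

Let $h$ be the largest index with $b_h=b_1$. Call a walk \emph{straight} if no two consecutive edges lie on the same line. If $1\le\dist(v,w)\le h$, then the arcs at $w$ that are not outward for $v$ lie on a single line. By induction, straight walks of length at most $h+1$ are geodesics. Also $c_h=1$. Otherwise a line would contain a vertex at distance $h$ and two vertices at distance $h-1$ from $v$, and we would get a straight walk of length $h$ from $v$ to one of the latter.

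\begin{lemma}\label{lem:head}
We have $h\le2$. If $h=2$, then $\lambda$ is bounded.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:decay} and Eq.~\eqref{eq:lower}, $b_{h+1}>0$ and $\Delta_{h+1}\ge10^{-h-1}$. Fix an arc $e=vv'$. At the end $y$ of any straight walk $v',v,\dots,y$ of length $h+1$ there are arcs $yy^-$ and $yy^+$ that are linked and unlinked with $e$, respectively.

Suppose $h\ge3$ and put $j=\lfloor(h-1)/2\rfloor\ge1$. Fix all but the last $j$ steps of the walk. This leaves $b_1^j$ ends. For distinct ends $y,z$ the four pairs $y^\pm,z^\pm$ are joined by straight walks of the same length, which is at most $2j+2\le h+1$. Lemma~\ref{lem:bessel} gives $b_1^j\le16\cdot100^{2j+3}$, which contradicts $k\to\infty$.

If $h=2$, let the last step vary within one line. This gives $s$ ends with $\dist(y^\pm,z^\pm)=3$. So $s$ is bounded, by Lemma~\ref{lem:bessel}.
\end{proof}

\begin{lemma}\label{lem:line}
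Let $v,o,w$ be a geodesic. Suppose a line through $w$ other than $wo$ contains $t$ vertices of $N_2(v)$. Then $L(ow,v)$ meets at least $t-1$ lines through $v$.
\end{lemma}
\begin{proof}
Each of the $t$ vertices has a common neighbor with $v$. These common neighbors are distinct and pairwise non-adjacent, because triangles and 4-cycles lie in lines. One of them is $o$, and the others lie in $L(ow,v)$.
\end{proof}

\begin{lemma}\label{lem:mu1-bounded}
The parameter $\lambda$ is bounded.
\end{lemma}
\begin{proof}
Suppose $s\to\infty$. Then $h=1$ by Lemma~\ref{lem:head}, so $n_1\ge1$. At level $1$ each set $L(e,w)$ meets $O(1)$ lines through $w$. This is trivial for bounded $m$ and follows from Lemma~\ref{lem:kernel} otherwise. By Lemma~\ref{lem:line} it has $O(1)$ vertices on each of these lines. So $n_1=O(1)$. Lemma~\ref{lem:decay} and Eq.~\eqref{eq:lower} now give $\Delta_3=\Omega(1)$ and $b_3=\Omega(k)$.

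Next, $n_2=O(1)$. Indeed, take a geodesic $v',v,o$ and a line through $o$ other than $ov$. All but $O(1)$ of its vertices $y$ have $\dist(v',y)=3$. If $n_2\to\infty$, we can greedily choose arcs $yy^-$ and $yy^+$, linked and unlinked with $vv'$, at any fixed number of these vertices, so that $\dist(y^\pm,z^\pm)=3$ for $y\ne z$. This is possible because each earlier choice forbids only $n_1$ arcs. It contradicts Lemma~\ref{lem:bessel}.

If $e$ is parallel to $ww'$ at level $2$, then $L(e,w)$ contains at least $s-n_1$ vertices of the line $ww'$. So there are no parallel arcs at level $2$.

Suppose $m$ is bounded, and let $v\sim w$. The links between arcs at $v$ and arcs at $w$ form a regular bipartite graph of bounded positive degree. So some pair of lines carries an induced matching of size two, with head pairs $v',w'$ and $v'',w''$. Then $v'v''$ and $w'w''$ are parallel at level $2$, a contradiction.

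Suppose $m\to\infty$. A link at level $1$ gives a line with at least two, but $O(1)$, vertices at distance $2$ from some vertex, and all others at distance $3$. Hence $c_3\ge2$. Fix a geodesic $v,o,w$. For each $v'\in N(v)\cap N_3(w)$ there is $w'\ne o$ in $N(w)\cap N_2(v')$. As $vv'$ and $ww'$ are not parallel, $\dist(v,w')=2$. There are $\lambda$ candidates $w'$ on the line $wo$, and each serves at most $n_1$ vertices $v'$. There are $n_1$ other candidates, and each serves at most $a_2=\lambda+n_1$. So $b_2=O(\lambda)=o(k)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:mu1}
If $\mu=1$, then $X$ is an Odd graph or a doubled Odd graph.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:mu1-bounded}, Proposition~\ref{prop:bounded} and Theorem~\ref{thm:char}(5), it suffices to exclude the case $c_7=1$. In that case $h=1$, by Lemma~\ref{lem:head} and Theorem~\ref{thm:geodetic}(1). So $s\ge3$ by Theorem~\ref{thm:geodetic}(2).

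Since $c_3=1$, a line with two vertices in $N_2(v)$ has none in $N_3(v)$. So for adjacent vertices $o,y$ the links join whole lines. Every line through $o$ other than $oy$ is linked with $j=n_1/s$ lines through $y$, and vice versa. Lemma~\ref{lem:line} gives $j\ge s\ge3$.

For each of these lines take the normalized sum of its $s$ vectors $\tau_e$. The vectors at $o$ are orthonormal, and so are those at $y$. Linked lines have inner product
\[
\sigma=\frac{sx\omega}{1+(s-1)\omega}=\frac{sx^2}{1+sx}>0.48 .
\]
Sum the $j$ vectors at $o$ that are linked with a given line at $y$. Bessel's inequality for this sum gives $j\ge\sigma^2(j^2+j(j-1))$. So $5\sigma^2\le1$, a contradiction.
\end{proof}

\section{Graphs with $\mu\ge2$ and unbounded $\lambda$}\label{sec:large}

In this section $\mu\ge2$ and $\lambda\to\infty$.

\subsection{Neighborhood graphs and a bound on $a_2$}

\begin{lemma}\label{lem:structure}
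The graph $X$ has no induced $K_{2,3}$. Every $X(v)$ is the line graph of a graph $Y_v$ whose components are regular or bipartite semiregular. Moreover, $\mu\le10$ and $X$ has a quadrangle.
\end{lemma}
\begin{proof}
The Cauchy--Schwarz inequality for the sums of the vectors $\bar v$ over the two sides of an induced $K_{2,3}$ gives $6u_1^2\le(1+u_2)(1+2u_2)$. Since $u_2\le u_1^2$, this fails for $1/2<u_1^2<1$. So no $M(w,w')$ has three independent vertices.

We use Theorem~\ref{thm:local}. Suppose $X(v)$ has a component $K_{t\times2}$. Then $\mu>\lambda$ and $X$ has a quadrangle. So $b_1\ge\theta_1+1>1$, and $X(v)$ is disconnected. For $w,w'$ in different components, $v$ is isolated in $M(w,w')$, and the rest of $M(w,w')$ is a large clique. In the neighborhood graph of a vertex of this clique, the common neighbors of $w,w'$ form a large clique. This happens neither in a line graph nor in $K_{t\times2}$.

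So all neighborhood graphs are line graphs. The degree of $v$ in $M(w,w')$ is the number of edges of $Y_v$ that join the disjoint edges $w$ and $w'$. It is at most $4$, hence $\mu\le10$.

Suppose $X$ has no quadrangle. Then $Y_v$ has no 4-cycle, and any two disjoint edges of $Y_v$ are joined by an edge. A bipartite semiregular graph with the latter property is complete bipartite. It is not a star, as $X$ is not complete, so it has a 4-cycle. A regular graph of degree $D$ with that property has at most $2D^2$ edges, hence at most $4D$ vertices. For large $D$ it also has a 4-cycle.
\end{proof}

The edges of $Y_v$ through one vertex form a clique of $X(v)$, which we call a \emph{star at $v$}. Each neighbor of $v$ lies in two stars, whose sizes sum to $\lambda+2$. At level $1$ the sets $L(e,w)$ have bounded independence number. For $\lambda=o(k)$ this is Lemma~\ref{lem:kernel}. For $\lambda=\Omega(k)$ it holds for all of $X(w)$, because $\mu\le10$. Thus each of these sets is covered by $O(1)$ stars.

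Two non-adjacent vertices of $M(v,w)$ together have $2\lambda-O(1)$ neighbors in $N(v)$. So $a_2\ge2\lambda-O(1)$. Let $\ell=\lim\lambda/k$. Then $u_1=(1-\ell)\Delta_1+o(1)$, so $\ell\le 1-\alpha$ and $u_2=(u_1-\ell)\Delta_1+o(1)$. Also $b_2\le(1-2\ell+o(1))k$. Since $(u_1-\ell)/(1-2\ell)\ge u_1$, Eq.~\eqref{eq:lower} gives $d\ge3$ and
\begin{equation}\label{eq:deltas}
\alpha\le\Delta_1\le1,\qquad\Delta_2\ge\alpha\Delta_1-o(1).
\end{equation}

\begin{lemma}\label{lem:a2}
We have $a_2\le(2+o(1))\lambda$. Consequently, if $z,z'\in M(v,w)$ are distinct and non-adjacent, then all but $o(\lambda)$ vertices of $N(v)\cap N_2(w)$ are adjacent to $z$ or $z'$.
\end{lemma}
\begin{proof}
It suffices to show that $n_1\le(1+o(1))\lambda$. Fix adjacent vertices $o,y$. Consider the arcs at each of them that are outward for the other. We identify these arcs with their heads and restrict all stars to them. By Lemma~\ref{lem:bessel} there is a constant $C$ such that an arc is linked with at most $C$ elements of a star on the other side, or with all but at most $C$. In the second case, if the star has size at least $T=\sqrt\lambda$, we say that the arc \emph{covers} it. A star $K$ at $o$ is \emph{paired} with a star $K'$ at $y$ if at least $T$ elements of $K$ cover $K'$.

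The arcs linked with a given arc lie in $O(1)$ stars, so all but $O(T)$ of them lie in stars that it covers. Any bounded number of arcs that cover $K'$ are linked with a common arc. So the arcs that cover $K'$ have bounded independence number and lie in $O(1)$ stars. Counting links, we get
\begin{equation}\label{eq:paired}
b_1n_1\le\sum_{K,K'\text{ paired}}|K||K'|+O(Tk).
\end{equation}

We claim that no star is paired with two stars. If $K$ and $K'$ are paired, then all but $O(1)$ elements of $K'$ are linked with $C+1$ elements of $K$, and so cover $K$. Hence, if the claim fails, then for any fixed $t$ there is a $t$-clique on one side that is completely linked with two $t$-cliques from different stars on the other side.

Assign the vector $(\bar v'-u_1\bar v)/\sqrt\gamma$ to the arc $vv'$. We use $u_2\le u_1^2$. Two distinct arcs at the same vertex have inner product $u_1$ if their heads are adjacent, and at most $0$ otherwise. Linked arcs at $o$ and $y$ have inner product at least $(u_1^3-(2u_1-1)u_2)/\gamma\ge u_1^2$. The two cliques on the same side are joined by $O(t)$ edges. Apply the Cauchy--Schwarz inequality to the mean of the first clique and the sum of the means of the other two. We get $4u_1^4\le2u_1^2+O(1/t)$, which is false for large $t$. This proves the claim.

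On each side $\sum|K|^2\le b_1(\lambda+2)$. So the sum in Eq.~\eqref{eq:paired} is at most $b_1(\lambda+2)$. As $b_1\ge\alpha k$, the lemma follows.
\end{proof}

The next lemma will be used here and in Section~\ref{sec:covers}. Two disjoint cliques are \emph{matched} if the edges between them form a perfect matching.

\begin{lemma}\label{lem:three}
Let a clique $K$ with $|K|\to\infty$ be matched with cliques $K'$ and $K''$, via $b\mapsto b'$ and $b\mapsto b''$. Suppose that each vertex of $K'$ is at distance $3$ from all but $o(|K|)$ vertices of $K''$, and vice versa. Then $\dist(a',b'')\ne2$ for all distinct $a,b\in K$.
\end{lemma}
\begin{proof}
Let $r_v$ be $\hat v$ minus the mean of the clique that contains $v$. Suppose $\dist(a',b'')=2$. Up to $o(1)$ all these vectors have norm $1$, and
\[
\langle r_{a'},r_a\rangle=\langle r_{b''},r_b\rangle=\Delta_1,\quad\langle r_{a'},r_{b''}\rangle=\Delta_2,\quad\langle r_a,r_b\rangle=\langle r_{a'},r_b\rangle=\langle r_a,r_{b''}\rangle=0.
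\]
The Cauchy--Schwarz inequality for $r_{a'}-\Delta_1r_a$ and $r_{b''}-\Delta_1r_b$ gives $\Delta_2\le1-\Delta_1^2+o(1)$. This contradicts Eq.~\eqref{eq:deltas}.
\end{proof}

\subsection{The case $\mu\ge3$}

\begin{proposition}\label{prop:mu3}
If $\lambda\to\infty$ and $\mu\ge3$, then either $X$ is a Johnson graph or is doubly covered by one, or $\mu=6$ and $X$ is covered by a halved cube.
\end{proposition}
\begin{proof}
First, a vertex $z$ of $M(v,w)$ has at most one non-neighbor in $M(v,w)$. Indeed, two non-neighbors $z_1,z_2$ would be adjacent. One of $v,w$, say $v$, is adjacent to at most $(\lambda+\mu)/2$ of their common neighbors. Then at least $\lambda/2-O(1)$ common neighbors of $v$ and $z_2$ are adjacent to neither $z$ nor $z_1$. This contradicts Lemma~\ref{lem:a2}.

So any two disjoint edges of $Y_v$ are joined by $\mu-2$ or $\mu-1$ edges. In particular $Y_v$ is connected. It is complete bipartite, or regular of degree $D=\lambda/2+1$.

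\textbf{Case 1.} Suppose $\mu=3$. As $X$ has a quadrangle, some $Y_v$ has two disjoint edges joined by only one edge. This $Y_v$ is regular and has no induced $2K_2$. Such a graph has at most $5D^2/4$ edges \cite{CGTT}, so $k\le5D^2/4$.

In any $Y_w$ no two triangles share an edge. So a triangle would force $3D-3$ vertices and $k\ge3D(D-1)/2$. Hence all $Y_w$ are triangle-free, and every graph $M$ is a path on three vertices. The average degree in these graphs is $4/3$. Thus, on average over all $w$, two disjoint edges of $Y_w$ are joined by $4/3$ edges. But this average is $2$ if $Y_w$ is complete bipartite, and $2(D-1)^2/b_1\ge8/5-o(1)$ if $Y_w$ is regular. So this case does not occur.

\textbf{Case 2.} Suppose $\mu\ge4$. Two non-adjacent vertices of $Y_v$ with equal degrees and different neighborhoods would give two disjoint edges joined by at most one edge. So $Y_v$ is complete bipartite, or complete multipartite with equal parts.

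The graph $M(v,w)$ has no $K_4$, since the edges that join two disjoint edges do not form a triangle in a line graph. So it has non-adjacent vertices $z,z'$. Apply the first paragraph to $M(v,w)$ and $M(z,z')$. It shows that $M(v,w)$ consists of all edges of $Y_v$ among the four ends of $z$ and $z'$.

If $\mu=4$, these four ends induce a 4-cycle, as $Y_v$ is complete multipartite. So every graph $M$ is a quadrangle, and any two disjoint edges of $Y_v$ are joined by exactly two edges. Then $Y_v$ is complete bipartite, and Theorem~\ref{thm:char}(2) applies. If $\mu\ge5$, then $Y_v$ has no induced 4-cycle, so it is complete. Then $\mu=6$, and Theorem~\ref{thm:char}(3) applies.
\end{proof}

\subsection{The case $\mu=2$}

\begin{proposition}\label{prop:mu2}
If $\lambda\to\infty$ and $\mu=2$, then $a_2=2\lambda$ and $c_3=3$. Hence $X$ is covered by a Hamming graph.
\end{proposition}
\begin{proof}
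\textbf{Step 1.} We show that no $M(v,w)$ is an edge $ab$. Otherwise $v$ and $w$ lie in the two different stars at $a$ that contain $b$. So we may assume that $a,b,w$ have at least $\lambda/2-O(1)$ common neighbors. Since $a_2\ge2\lambda-O(1)$, there are $\Omega(\lambda)$ vertices in $N(w)\cap N_2(v)$ adjacent to neither $a$ nor $b$. They lie in $L(av,w)$, so they contain a clique $K$ of size $\Omega(\lambda)$.

For $y\in K$ let $M(v,y)=\{z_y,z'_y\}$. These two vertices lie in $N(v)\cap N_2(w)$, so each has at most two neighbors in $K$. By Lemma~\ref{lem:a2} they are adjacent. The set $N(v)\cap N_2(w)$ is covered by $O(1)$ stars. So there are $y,t\in K$ with disjoint pairs such that $z_y\sim z_t$ and $z'_y\sim z'_t$. If $z_y\not\sim z'_t$, then these two vertices have the common neighbors $v,z'_y,z_t$. Otherwise $y$ and $z'_t$ have the common neighbors $z_y,z'_y,t$. Both cases contradict $\mu=2$.

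Thus every edge lies in a unique maximal clique, of size $\lambda+2$. We again call it a line.

\textbf{Step 2.} Let $K$ be a line, $o\in K$ and $o'\in N(o)\setminus K$. We show that $K$ is matched with a line through $o'$. For $b\in K\setminus\{o\}$ let $M(b,o')=\{o,b'\}$. The vertices $b'$ are distinct, are not on the line $o'o$, and are within distance $2$ of every vertex of $K$. By Lemma~\ref{lem:a2}, for each $b$ all but $o(\lambda)$ of them lie on the line $o'b'$. So this line does not depend on $b$.

\textbf{Step 3.} We show that $a_2=2\lambda$, or equivalently that
\begin{equation}\label{eq:near}
\text{a line with two vertices in $N_2(v)$ has a vertex in $N(v)$.}
\end{equation}
Let $\dist(a',b)=2$ and $M(a',b)=\{a,b'\}$. Suppose $b''\in N(b)\cap N_2(a')$ is on neither of the lines $ba$ and $bb'$. Let $K$ be the line $ab$. Let $K'\ni a',b'$ and $K''\ni b''$ be the lines matched with it.

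For $y\in K$ the vertices $y,y',y''$ are not collinear, since by Step 2 this would make $b,b',b''$ collinear. For distinct $y,z\in K$ we have $y'\not\sim z''$, since otherwise $y'$ and $z$ have the common neighbors $y,z',z''$. So $K'$ and $K''$ are disjoint and no edge joins them. By Lemma~\ref{lem:a2}, applied to the pairs $y',y''$, they satisfy the assumptions of Lemma~\ref{lem:three}. This contradicts $\dist(a',b'')=2$.

\textbf{Step 4.} Let $\dist(v,w)=3$, let $y\in N(w)\cap N_2(v)$, and let $M(v,y)=\{y_1,y_2\}$. By \eqref{eq:near}, every other $w'\in N(w)\cap N_2(v)$ is non-adjacent to $y$. Write $M(y,w')=\{w,z\}$. The vertex $z$ determines $w'$, and both $z=y_1$ and $z=y_2$ occur. So it remains to exclude every other $z$.

If $z\sim y_i$, then the line through $w$ matched with the line $yz$ has two vertices in $N_2(v)$, contrary to \eqref{eq:near}. So $y_1,y_2,w,z$ lie on four different lines through $y$. By \eqref{eq:near}, $\dist(v,z)=\dist(w',y_i)=3$. The Cauchy--Schwarz inequality for $\hat v-\hat w'$ and $\hat y_1+\hat y_2-\hat w-\hat z$ now gives
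\[
16(\Delta_1+\Delta_2)^2\le8(1+\Delta_1)^2.
\]
But $\Delta_1+\Delta_2\ge\alpha(1+\Delta_1)-o(1)$ by Eq.~\eqref{eq:deltas}. So $c_3=3$, and Theorem~\ref{thm:char}(4) applies.
\end{proof}

\section{Covers}\label{sec:covers}

Suppose $\mu\ge2$. By Propositions~\ref{prop:bounded}, \ref{prop:mu3} and \ref{prop:mu2} and Theorem~\ref{thm:char}(4), there is a covering $\pi:\tX\to X$. Here $\tX$ is a Hamming graph, a Doob graph, a Johnson graph or a halved cube, with the same $k$, $\lambda$ and $\mu$. We mark its parameters by a tilde. With $R=k/(\lambda+2)$ they are
\begin{equation}\label{eq:classical}
\tilde c_i=i+(\mu-2)\binom i2,\qquad\tilde b_i-\tilde c_i=k(1-i/R).
\end{equation}
The eigenvalue $b_1-1$ of $\tX$ has standard sequence $1-i/R$. We call the corresponding unit vectors the \emph{linear representation}. In it the alternating sum over a quadrangle vanishes. So the two diagonal pairs of a quadrangle have the same sum of distances to any vertex.

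\begin{lemma}\label{lem:double}
If the fibers of $\pi$ have at most two vertices, then $X\in\F$.
\end{lemma}
\begin{proof}
Assume they have two. Exchanging them is an automorphism of $\tX$ of order $2$. If it fixes a non-zero eigenvector for $b_1-1$, then $b_1-1$ is an eigenvalue of $X$. As $X$ has a quadrangle, $\theta_1=b_1-1$, and Theorem~\ref{thm:char}(1) applies. Otherwise it acts as $-1$ in the linear representation. Then $\tX$ is antipodal and $X$ is its folded graph.
\end{proof}

This settles the Johnson graphs. For the other three families we assume that the fibers have at least three vertices and derive a contradiction. Let $\delta$ be the minimum distance between two vertices of the same fiber, and put $t=\lfloor\delta/2\rfloor$. Then $\pi$ preserves distances up to $t$. Three unit vectors cannot have all pairwise inner products below $-1/2$. Hence $t\le3R/4$, which is Plotkin's bound.

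\begin{lemma}\label{lem:design}
If $\dist(c,z)=t$ in $\tX$, then $z$ lies on a geodesic of length $\delta$ from $c$ to a vertex of the same fiber. If $c_i=\tilde c_i$ and $a_{i-1}=\tilde a_{i-1}$ for all $1\le i\le j$, then $\delta>2j$.
\end{lemma}
\begin{proof}
Count the walks of length $\delta-t$ from $\pi z$ to $\pi c$, and subtract the number of such walks from $z$ to $c$. By distance-regularity the difference does not depend on the pair $c,z$. It counts the walks from $z$ to the other vertices of the fiber of $c$. It is positive for one pair, hence for all. If $\delta\le2j$, then both counts are determined by the listed parameters, so the difference would be zero.
\end{proof}

\subsection{Bounded minimum distance}

\begin{lemma}\label{lem:t-large}
We have $t\to\infty$.
\end{lemma}
\begin{proof}
Suppose $\delta$ is constant. By Proposition~\ref{prop:bounded} and Lemma~\ref{lem:design}, $\lambda\to\infty$. So either $\tX=H(m,s)$ with $s\to\infty$ and $\delta\ge7$, or $\tX$ is a halved cube and $\delta\ge5$.

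\textbf{Case 1.} Suppose $\tX=H(m,s)$ with $m$ bounded. Consider the vertices of the fiber of $c$ at distance $\delta$ from $c$. Two of them that differ from $c$ in the same coordinates must differ from each other in all these coordinates. So there are $O(s)$ of them. Lemma~\ref{lem:design} gives $(s-1)^t=O(s)$, a contradiction.

In the remaining cases $\lambda=o(k)$. Every geodesic of bounded length $j$ in $\tX$ lies in an isometric Cartesian product of $j$ cliques of size $\Omega(\lambda)$, with one step in each factor.

\textbf{Case 2.} Suppose $\delta=5$. Take a geodesic $a',a,b,b''$ in $\tX$ whose ends have images at distance $2$. In the product just described, let $K$ be the clique through $a,b$, and let $K'\ni a'$ and $K''\ni b''$ be its translates. For $y\in K$, the vertices $y',y''$ have two non-adjacent common neighbors in the product, each with only one neighbor in $K'$ and one in $K''$. So by Lemma~\ref{lem:a2} the images of the three cliques satisfy the assumptions of Lemma~\ref{lem:three}. This is a contradiction.

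\textbf{Case 3.} Suppose $t\ge3$. Take a geodesic of length $t+1$ whose ends have images at distance at most $t$. Label the product around it by tuples $w=(w_0,\dots,w_t)$ of non-negative integers, so that the ends are $(1,0,\dots,0)$ and $(0,1,\dots,1)$. Represent the images by vectors with Gram matrix $(x^{\dist})$, using Lemma~\ref{lem:kernel}. By compactness we may let all cliques be infinite. Let $A(w_0)$ and $B(w_1,\dots,w_t)$ be the vectors of $(w_0,0,\dots,0)$ and $(0,w_1,\dots,w_t)$. Write
\[
\langle A(w_0),B(w_1,\dots,w_t)\rangle=x^{|w|}+F(w),
\]
where $|w|$ is the number of non-zero coordinates. Then $F(w)=0$ if some coordinate is $0$. Every non-zero value of $F$ is at least $x^t(1-x)$, and $F(1,\dots,1)\ne0$.

Since $\pi$ preserves distances up to $t$, the vectors $B$ are isometric to the tensor products $\bigotimes_j(\sqrt x\,\varepsilon+\sqrt{1-x}\,\varepsilon_{w_j})$, with orthonormal $\varepsilon,\varepsilon_0,\varepsilon_1,\dots$. The same holds for the vectors $A$. Allow the value $w_j=\infty$ by passing to the weak limit, which replaces the $j$-th factor by $\sqrt x\,\varepsilon$. The properties of $F$ persist.

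Choose $w\in\{1,\infty\}^{t+1}$ with $F(w)\ne0$ and with as many infinite coordinates as possible. In coordinate $j$ take the difference of the values at $1$ and $\infty$ if $w_j=1$, and at $\infty$ and $0$ if $w_j=\infty$. These differences turn $A$ and $B$ into vectors of norms $(1-x)^{1/2}$ and $(1-x)^{t/2}$. They turn $F$ into $F(w)$, and $x^{|w|}$ into a number of absolute value at most $(1-x)^{t+1}$. The Cauchy--Schwarz inequality gives
\[
x^t\le(1-x)^{(t-1)/2}+(1-x)^t.
\]
For $t=3$ the left side exceeds $0.35$ and the right side is less than $0.33$. Since $\sqrt{1-x}<x$, the inequality fails for all larger $t$ as well.
\end{proof}

\subsection{Unbounded minimum distance}

The next proof uses the arguments of Johnson and Elias from coding theory.

\begin{lemma}\label{lem:t-small}
We have $t=o(R)$.
\end{lemma}
\begin{proof}
Suppose $t\ge\varepsilon R$ for a constant $\varepsilon>0$, and fix $j$. Let $\nu$ vertices of one fiber lie within distance $t+j$ of some vertex. Their mean in the linear representation shows that
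\[
\Bigl(1-\frac{t+j}R\Bigr)^2\le1-\frac\delta R+\frac\delta{R\nu}.
\]
As $t\to\infty$, this gives $\nu\le3/\varepsilon$.

Suppose a vertex $z$ is at distance exactly $t+1$ from a fiber, with nearest vertex $c$. Then $z$ has at least $(t+1)/2$ neighbors $z_a$ at distance $t$ from $c$ such that any two lie in a quadrangle $z,z_a,z_{ab},z_b$ with $\dist(c,z_{ab})=t-1$. (In a Doob graph, use steps in different Cartesian factors.) By Lemma~\ref{lem:design}, each $z_a$ is at distance $\delta-t$ from a vertex $c'_a\ne c$ of the fiber. If $c'_a=c'_b$, then
\[
\dist(c'_a,z)=2(\delta-t)-\dist(c'_a,z_{ab})\le\delta-t-1\le t,
\]
which is false. So at least $(t+1)/2$ vertices of the fiber are within distance $t+2$ of $z$. This contradicts the bound on $\nu$.

Hence the balls of radius $t$ around the vertices of a fiber cover $\tX$. Let $V_i$ be the size of a ball of radius $i$. By averaging, some vertex is within distance $t+j$ of at least $V_{t+j}/V_t$ vertices of the fiber. Since $t\le3R/4$, Eq.~\eqref{eq:classical} gives $\tilde b_i-\tilde c_{i+1}\ge k/5$ for $i<t+j$. So $V_{t+j}/V_t\ge(5/4)^j$. For large $j$ this exceeds $3/\varepsilon$, a contradiction.
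\end{proof}

\begin{proposition}\label{prop:covers}
If $\mu\ge2$, then $X\in\F$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:double}, \ref{lem:t-large} and \ref{lem:t-small}, it remains to exclude the case $t\to\infty$, $t=o(R)$. Eigenvectors lift along $\pi$, so $\theta_1=\theta_1(X)$ is an eigenvalue of $\tX$. Let $(\tilde u_i)$ be its standard sequence and let $v^*$ be the corresponding unit vectors. Averaging the lifted eigenvector over spheres shows that $\tilde u_i=u_i$ for $i\le t$. We have $k-\tilde b_t=o(k)$. So Lemma~\ref{lem:decay} and Eq.~\eqref{eq:rec}, applied to $\tX$, give
\begin{equation}\label{eq:step}
\tilde u_t-\tilde u_{t+1}\ge\gamma\tilde u_t\ge\gamma(\alpha-o(1))^t.
\end{equation}

Put $r=t-1$. By Lemma~\ref{lem:design} there is a geodesic of length $\delta$ from a vertex $c$ to a vertex of the same fiber. In the Doob case we choose its first $t$ steps in different factors. Let $z$ be its vertex at distance $t+1$ from $c$. Then there is an isometric $r$-cube $(z_S)_{S\subseteq[r]}$ with $z_\emptyset=z$ and $\dist(c,z_S)=t+1-|S|$.

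Write $\tilde u_i=\sum_j(-1)^j\binom ijP_j$. For $j\le r$ the number $2^jP_j$ is the squared norm of an alternating sum over a $j$-cube, so $P_j\ge0$. By Eq.~\eqref{eq:classical}, the operator
\[
\phi\mapsto\tilde b_i(\phi(i)-\phi(i+1))+\tilde c_i(\phi(i)-\phi(i-1))
\]
sends $\binom ij$ to $(k-\tilde b_j+j)\binom ij-\tilde b_{j-1}\binom i{j-1}$. It multiplies $\tilde u$ by $k-\theta_1$. Comparing coefficients, we get $\tilde b_jP_{j+1}=(\tilde b_j-j-\theta_1)P_j\le\gamma\tilde b_jP_j$. So $0\le P_j\le\gamma^j$ for $j\le r$.

Put $u=u_1=1-\gamma$, and define
\[
W=\sum_S(-u)^{|S|}\,\overline{\pi z_S},\qquad W^*=\sum_S(-u)^{|S|}z_S^*.
\]
Then
\[
\|W\|^2=\|W^*\|^2=\sum_j\binom rj(1+u^2)^{r-j}(-2u)^j\tilde u_j=\sum_j\binom rj\gamma^{2(r-j)}(2u)^jP_j\le(1-u^2)^r.
\]
The expansions of $\langle W,\overline{\pi c}\rangle$ and $\langle W^*,c^*\rangle$ differ only in the term $S=\emptyset$. As $\dist(\pi c,\pi z)\le t$, the difference is at least $\tilde u_t-\tilde u_{t+1}$. By Eq.~\eqref{eq:step},
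\[
\gamma(\alpha-o(1))^t\le2(1-u^2)^{(t-1)/2}\le4\gamma\cdot2^{-(t-3)/2}.
\]
This is false for large $t$, since $\alpha>1/\sqrt2$.
\end{proof}

\section{Proofs of the main results}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose there are infinitely many such graphs. Distance-regular graphs of degree at most $2$ lie in $\F$. By the theorem of Bang, Dubickas, Koolen and Moulton \cite{BDKM}, there are finitely many distance-regular graphs of each degree $k\ge3$. So we obtain a critical sequence with no term in $\F$. This contradicts Proposition~\ref{prop:mu1} or Proposition~\ref{prop:covers}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Let $X\notin\F$ be non-bipartite. By Theorem~\ref{thm:main} and \cite{BDKM}, after discarding finitely many graphs we have $\theta_1\le0.71k$ and $k>50$. If $X$ has a triangle, then $\theta_d\ge-k/2$ by Delsarte's bound.

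Suppose $X$ has no triangle. In the representation for $\theta_d\ne-k$ the neighbors of a vertex form a regular simplex. So the multiplicity $f$ of $\theta_d$ is at least $k-1$. By the Krein conditions, the sequence $u_i(\theta_d)^2$ is a convex combination of standard sequences, in which the constant sequence has weight $1/f$. For $i=1$ this gives
\[
(\theta_d/k)^2\le1/f+0.71<(6/7)^2.
\]
This proves the first statement.

Now let $X$ have $n$ vertices, and let the distance $t$ be $(1-\epsilon)$-dominant. Put $k_t=|N_t(v)|\ge(1-\epsilon)(n-1)$. Since $d\ge2$, we have $\epsilon(n-1)\ge1$. So for small $\epsilon$ the finitely many exceptions above do not occur. Counting the edges that leave $N_t(v)$ gives
\[
k_t(b_t+c_t)\le k(n-k_t)\le2\epsilon(n-1)k.
\]
Hence $b_t+c_t<k/8$ for small $\epsilon$. In particular $X$ is not bipartite. The intersection arrays in \cite[Ch.~9]{BCN} show that the members of $\F$ other than the Hamming and Johnson graphs satisfy $b_i+c_i\ge k/8$ for all $i$ when $d\ge2$. So either the first statement applies, or $X$ is $H(d,s)$ or $J(s,d)$. In the latter case $k-\theta_1=s>k/d$. Moreover $X$ has a triangle, so $\theta_d\ge-k/2$.
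\end{proof}

\end{document}
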